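# Sharp saturation thresholds for the nonlocal Poincaré–Wirtinger inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constant $\lambda(\alpha)$ in
$$\lambda(\alpha)\|u\|_q^p\le \|u'\|_p^p+\alpha\Big|\int_{-1}^1|u|^{s-1}u\,dx\Big|^{p/s},\qquad u\in W_0^{1,p}(-1,1).$$
For all $p>1$ and $q,s>0$ we decide whether $\lambda(\alpha)$ is constant for large $\alpha$. This happens if and only if $s\ge p/2$, $s\ge 3p/4$ or $s\ge p$, according as $q$ is less than, equal to, or greater than $(2s+1)p$. In all other cases we find the exact order of convergence as $\alpha\to\infty$. For $q\le p$ we prove that the minimizers pass from constant sign to odd at one critical value of $\alpha$ if and only if $s\ge p/2$. In particular, the theorem of Della Pietra and Piscitelli for $p=q=2$, known for $1\le s\le2$, holds exactly for $s\ge1$.

## 1. Introduction

Let $I=(-1,1)$, $p>1$, $p'=p/(p-1)$ and $q,s>0$. For $u\in W_0^{1,p}(I)\setminus\{0\}$ put
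$$P=\int_I|u'|^p,\quad A=\int_I|u|^q,\quad B=\int_I|u|^{s-1}u,\qquad \mathcal R=\frac{P}{A^{p/q}},\quad \beta=\frac{|B|}{A^{s/q}} .$$
For $\alpha\in\mathbb R$ define
$$\mathcal Q_\alpha=\mathcal R+\alpha\beta^{p/s},\qquad \lambda(\alpha)=\min\mathcal Q_\alpha,\qquad \Lambda=\min\{\mathcal R(u):B(u)=0\}.$$
Minimizers for $\Lambda$ are called *twisted minimizers*. Clearly $\lambda(\alpha)\le\Lambda$. We say that *saturation* occurs if $\lambda(\alpha)=\Lambda$ for some finite $\alpha$.

Let $\pi_{p,q}=2\int_0^1(1-S^q)^{-1/p}dS$ and $U_0(x)=\sin_{p,q}(\pi_{p,q}x)$. Thus $U_0$ is odd, and on $[0,1]$ it is a single arch of height $1$ solving $|U_0'|^p=\pi_{p,q}^p(1-U_0^q)$. Put $\Lambda_*=\mathcal R(U_0)$, so that $\Lambda\le\Lambda_*$. For $p=q=2$ we have $U_0=\sin\pi x$ and $\Lambda_*=\pi^2$.

### Previous results

Saturation was found in a related shape optimization problem by Brandolini, Freitas, Nitsch and Trombetti [1].

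For the present problem, Della Pietra and Piscitelli [5] treated $p=q=2$, $1\le s\le2$ (our $s$ is their $q$). They proved that saturation occurs, and that minimizers have constant sign below a critical value of $\alpha$ and are multiples of $U_0$ above it. In [6] they extended this to $p=q\ge2$, $p/2\le s\le p$. Piscitelli [10], who writes $r=s+1$, states the same conclusion for $q>1$ and
$$\tfrac{2p}{p+2}\le q\le p,\qquad \tfrac q2\le s\le q+\tfrac qp-1 .$$
That statement needs the additional hypothesis $s\ge p/2$; see the remark below. None of these results allows $s>q$ or $q>p$.

The twisted problem is understood: $\Lambda=\Lambda_*$ if and only if $q\le(2s+1)p$. This was obtained in a series of papers including [4, 2, 3] and completed by Gerasimov and Nazarov [7]. Ghisi, Gobbino and Rovellini [8] gave a proof without computer assistance.

### New results

Define
$$\gamma=\begin{cases}2&\text{if } q<(2s+1)p,\\ 4/3&\text{if } q=(2s+1)p,\\ 1&\text{if } q>(2s+1)p.\end{cases}$$
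We write $f\asymp g$ if $f/g$ stays between two positive constants depending only on $p,q,s$.

**Theorem 1.** *Let $p>1$ and $q,s>0$.*

1. *There is $C$ such that $\mathcal R(u)\ge\Lambda-C\beta(u)^\gamma$ for all $u$. No larger exponent has this property.*
2. *Saturation occurs if and only if $s\ge p/\gamma$.*
3. *If $s<p/\gamma$, then*
$$\Lambda-\lambda(\alpha)\asymp\alpha^{-\gamma s/(p-\gamma s)}\qquad(\alpha\to\infty),$$
*and for large $\alpha$ every minimizer changes sign and has $B\ne0$.*

**Theorem 2.** *Let $p>1$, $q>0$, and assume*
$$s\ge\tfrac12\max\{p,q\}\quad\text{or}\quad s\ge p.\tag{H}$$
*Then there is $\alpha_c\in(0,\infty)$ with the following properties.*

1. *If $\alpha<\alpha_c$, then $\lambda(\alpha)<\Lambda$ and no minimizer changes sign.*
2. *If $\alpha\ge\alpha_c$, then $\lambda(\alpha)=\Lambda$. For $\alpha>\alpha_c$ the minimizers are exactly the twisted minimizers. When $q\le(2s+1)p$, these are the nonzero multiples of $U_0$.*
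3. *At $\alpha=\alpha_c$ there is also a positive minimizer. Unless $p=q=2s$, every minimizer at $\alpha_c$ has constant sign or is a twisted minimizer.*

*Minimizers of constant sign are even and have no zero in $I$, except possibly when $\alpha<0$ and $q<\min\{p,s\}$.*

By Theorem 1, **condition (H) is also necessary whenever $q\le p$ or $q>(2s+1)p$.** For $q\le p$ it reads $s\ge p/2$. So for $p=q=2$ the main theorem of [5] holds for every $s\ge1$. It fails for every $s<1$, where $\pi^2-\lambda(\alpha)\asymp\alpha^{-s/(1-s)}$. Section 6 describes what is left open.

**Remark.** The failure for $q\le p$, $s<p/2$ can be seen directly. Dilate the graphs of the two arches of $U_0$ by the factors $1+t$ and $1-t$. Then $P$ is unchanged, $B=O(t)$, and $A$ is multiplied by $\frac12[(1+t)^{q+1}+(1-t)^{q+1}]$. For every $\alpha$ this gives
$$\mathcal Q_\alpha=\Lambda_*\big(1-\tfrac{p(q+1)}2t^2\big)+o(t^2)<\Lambda_*=\Lambda$$
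for small $t\ne0$. The triple $(p,q,s)=(4,2,1)$ is such a case and lies in the range stated in [10]. Theorem 2 covers the part of that range where $s\ge p/2$.

**Method.** As in [4, 5], we start from a first integral. As in [8], we compare the positive and negative arches through a nonlinear change of variables, although we use a different one. It reduces the integral estimates to inequalities between hyperbolic functions. When $s\ge\min\{p,q\}$, we prove Theorem 2 by comparison with explicit competitors.

## 2. Structure of minimizers

Write $u=u^+-u^-$, and let $P_\pm,A_\pm,B_\pm$ be the values of $P,A,B$ at $u^\pm$.

### Existence and compactness

The embedding $W_0^{1,p}(I)\subset C(\bar I)$ is compact. Hence, for all $r,\varepsilon>0$,
$$\|u\|_\infty^p\le\varepsilon P+C_{\varepsilon,r}\|u\|_r^p.\tag{1}$$
In particular $\beta^{p/s}\le\varepsilon\mathcal R+C_\varepsilon$. The direct method now gives minimizers for $\Lambda$, for $\lambda(\alpha)$, and for $\mathcal R+\alpha\beta^\kappa$ with any $\alpha,\kappa>0$. The function $\lambda$ is finite, nondecreasing and concave, hence continuous.

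We shall use the following fact.

**(C)** *If $u_i$ minimizes $\mathcal R+\alpha_i\beta^\kappa$, $A(u_i)=1$ and $\alpha_i\to\infty$, then a subsequence converges uniformly to a twisted minimizer. Consequently $u_i$ changes sign for large $i$.*

This follows from $P(u_i)+\alpha_i|B(u_i)|^\kappa\le\Lambda$ and weak lower semicontinuity.

### Unimodality

Call $v\ge0$ *unimodal* if it is first nondecreasing and then nonincreasing. The one-dimensional Pólya–Szegő inequality (see [9]) says that the symmetric decreasing rearrangement satisfies $P(v^*)\le P(v)$, and equality forces $v$ to be unimodal.

To recall why, let $D(t)=|\{v>t\}|$ and $N(t)=\#\{v=t\}$ for $0<t<\max v$. The coarea formula and Hölder's inequality give $P(v)\ge\int N^p|D'|^{1-p}dt$, whereas $P(v^*)=\int2^p|D'|^{1-p}dt$. So equality implies $N=2$ a.e.

Rearranging $u^+$ and $u^-$ on disjoint intervals preserves $A$ and $B$. Hence $u^+$ and $u^-$ are unimodal for each of the minimizers above. If $\alpha\le0$ and $u$ minimizes $\mathcal Q_\alpha$, then so does $|u|$, which is therefore unimodal. Thus
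$$\text{minimizers for }\alpha\le0\text{ do not change sign, and }\lambda(0)<\Lambda.\tag{2}$$

### The first integral

Since $q$ or $s$ may be less than $1$, we use inner variations. Take a small $\varphi\in L^\infty(I)$ of mean zero and small $c_\pm\in\mathbb R$. Compose $(1+c_+)u^+-(1+c_-)u^-$ with the inverse of $x\mapsto x+\int_{-1}^x\varphi$. For the resulting function,
$$P=\sum_\pm(1+c_\pm)^p\!\int|(u^\pm)'|^p(1+\varphi)^{1-p},\qquad A=\sum_\pm(1+c_\pm)^q\!\int(u^\pm)^q(1+\varphi),$$
and similarly for $B$. These expressions are smooth in $(\varphi,c_+,c_-)$. At the origin we obtain a relation $dP=m_1\,dA-m_2\,dB$ in each of the following cases.

* If $u$ minimizes $\mathcal R+\alpha\beta^\kappa$ and $B>0$, then
$$m_1=\tfrac1qA^{p/q-1}(p\mathcal R+s\kappa\alpha\beta^\kappa),\qquad m_2=\kappa\alpha\beta^\kappa A^{p/q}/B.\tag{3}$$
For $\kappa=p/s$ and any real $\alpha$, this reads
$$qm_1=p\lambda(\alpha)A^{p/q-1},\qquad sm_2=p\alpha B^{p/s-1}.\tag{4}$$
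* If $u$ is a twisted minimizer, the Lagrange multiplier rule applies because $dB\ne0$. It gives $qm_1=p\Lambda A^{p/q-1}$. Replacing $u$ by $-u$ if necessary, we take $m_2\ge0$.

The variations in $\varphi$ and in $c_\pm$ give, for a constant $m_0$,
$$(p-1)|u'|^p=m_0+m_2|u|^{s-1}u-m_1|u|^q\quad\text{a.e. in }I,\tag{5}$$
$$pP_\pm=qm_1A_\pm\mp sm_2B_\pm.\tag{6}$$

**Lemma 3.** *In these cases let $v=u^\pm\not\equiv0$, $M=M_\pm=\max v$, and*
$$f(y)=\frac{m_0\pm m_2y^s-m_1y^q}{p-1}.$$
*Then $f>0$ on $(0,M)$ and $f(M)=0$. The plateau $\{v=M\}$ is a single point unless $f'(M)=0$. The function $v$ is symmetric about the midpoint of its support.*

*Proof.* We have $|v'|^p=f(v)$ a.e. on $\{v>0\}$. So $f\ge0$ on $(0,M]$ and $f\not\equiv0$. By Rolle's theorem, $f$ has at most two positive zeros counted with multiplicity. A zero in $(0,M)$ must be double.

Identity (6) says
$$\int_{\{v>0\}}\big(p'f(v)+vf'(v)\big)dx=0.$$
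The integrand vanishes where $v$ equals a double zero of $f$. Elsewhere on the two monotone sides, substitute $|dx|=f^{-1/p}dy$ and use $(p'f+yf')f^{-1/p}=p'(yf^{1/p'})'$. This gives
$$2p'Mf(M)^{1/p'}+|\{v=M\}|\,\big(p'f(M)+Mf'(M)\big)=0.$$

If $f(M)>0$, the plateau is a null set, because $v'=0$ a.e. on it. The identity is then impossible. So $f(M)=0$ and $|\{v=M\}|f'(M)=0$. The count of zeros now excludes a zero in $(0,M)$. Both sides of $v$ are obtained by inverting $y\mapsto\int_0^yf^{-1/p}$, which proves the symmetry. ∎

**Lemma 4.** *A nonnegative minimizer of $\mathcal Q_\alpha$ is even and positive in $I$, unless $\alpha<0$ and $q<\min\{p,s\}$.*

*Proof.* By Lemma 3 it suffices to exclude that $u$ vanishes on an interval. If it does, then $m_0=0$ by (5). Lemma 3 then forces $s\ne q$ and $m_1m_2>0$. Integrability of $f^{-1/p}$ at $0$ forces $\min\{s,q\}<p$.

If $q<s$, positivity of $f$ near $0$ gives $m_1<0$. Hence $m_2<0$ and $\alpha<0$, which is the excluded case.

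If $s<q$, then $m_2>0$, so $\alpha>0$, and $s<p$. Insert a negative bump of fixed shape and height $\varepsilon$ where $u$ vanishes. Then $P$ increases by $O(\varepsilon^p)$, $A$ increases, and $B$ decreases by a positive multiple of $\varepsilon^s$. For small $\varepsilon$ this lowers $\mathcal Q_\alpha$, a contradiction. ∎

## 3. Pairing the two arches

Set
$$\sigma=\frac sq,\qquad a=\frac1q-\frac1p,\qquad b=1+a=\frac1q+\frac1{p'}>0.$$
Note that $q\le(2s+1)p$ is equivalent to $a+2\sigma\ge0$.

Let $u$ be a sign-changing minimizer of one of the kinds above. Then $m_1>0$ and $m_2\ge0$. Evaluating (5) on $\{u<0\}$ gives $m_0>0$, so $\{u=0\}$ is a null set. After multiplication by $(m_1/m_0)^{1/q}$, the function satisfies
$$|u'|^p=\mu\big(1+z|u|^{s-1}u-|u|^q\big),\qquad z=\frac{m_2}{m_1}\Big(\frac{m_0}{m_1}\Big)^{\sigma-1}\ge0,\tag{7}$$
with some $\mu>0$. We then call $u$ *normalized*. The multipliers of the normalized function are $m_0=m_1=(p-1)\mu$ and $m_2=zm_1$. By Lemma 3, only $u^+$ can have a plateau, and only if $\sigma>1$.

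Suppose that $\sigma<1$, or that $z$ is small. Then the first positive zeros of $1\pm zy^s-y^q$ exist and are simple. Hence there is a unique solution $U_z$ of (7) consisting of a negative arch followed by a positive arch, with these zeros as heights and without plateaus. The constant $\mu$ is fixed by the total length $2$. A normalized minimizer with this value of $z$ equals $U_z$ up to reflection. For $z=0$ we recover $U_0$.

### The change of variables

On the arch $y=u^\pm$ put
$$R=1\pm zy^s,\qquad S=yR^{-1/q},\qquad \omega=\frac1{1-\sigma+\sigma/R}.$$
Then $d\log S/d\log y=1/\omega$, and this is positive on $(0,M_\pm)$. Indeed, $1/\omega\ge1$ on the negative arch, and also if $z=0$. On the positive arch with $z>0$, the quantity $1/\omega$ decreases strictly to $-f'(M_+)/(\mu qM_+^{q-1})\ge0$.

So $S$ increases from $0$ to $1$ on each arch. We regard $y_\pm,R_\pm,\omega_\pm$ as functions of $S$. Since $|u'|^p=\mu R(1-S^q)$,
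$$|dx|=\mu^{-1/p}R_\pm^a\,\omega_\pm K(S)\,dS,\qquad K(S)=(1-S^q)^{-1/p}.\tag{8}$$

For the rest of this section consider $U_z$, with $\sigma<1$ or $z$ small. Put $\zeta=zS^s$. Then $R_\pm=R(\pm\zeta)$, where $R(\zeta)$ is the analytic solution of
$$R=1+\zeta R^\sigma,\qquad R(0)=1.$$
For $\sigma<1$ it is an increasing diffeomorphism of $\mathbb R$ onto $(0,\infty)$. Differentiation gives
$$\zeta\frac{d}{d\zeta}\log R_\pm=\Big(1-\frac1{R_\pm}\Big)\omega_\pm=\frac{\omega_\pm-1}{\sigma}.\tag{9}$$

Write $\overline F=\frac12(F_++F_-)$ and define
$$\xi=\overline{R^a\omega},\qquad\chi=\overline{R^b\omega},\qquad\eta=\overline{R^b}.$$
The definition of $\omega$ and (9) give
$$\eta=(1-\sigma)\chi+\sigma\xi,\qquad \zeta\frac{d\eta}{d\zeta}=b(\chi-\xi),\qquad S\frac{d\eta}{dS}=sb(\chi-\xi).\tag{10}$$

Let $\langle F\rangle=\frac2{\pi_{p,q}}\int_0^1FK\,dS$, so that $\langle1\rangle=1$. With primes denoting $d/dS$, put
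$$W=\langle\eta\rangle,\qquad V=\langle\chi-\xi\rangle,\qquad X=\langle\xi\rangle,\qquad Y=\langle(S\eta)'\rangle.$$
By (10),
$$V=\frac zb\frac{dW}{dz},\qquad X=W-(1-\sigma)V,\qquad Y=W+sbV=\langle\chi\rangle+\frac s{p'}V.\tag{11}$$

**Lemma 5.** *For $U_z$ we have*
$$\mu=(\pi_{p,q}X)^p,\qquad A=\frac{2Y}{qbX},\qquad zB=\frac{2V}X,\qquad \mathcal R=\Lambda_*X^{pb}\,W\,Y^{-p/q}.\tag{12}$$
*If $U_z$ minimizes $\mathcal Q_\alpha$ and $B(U_z)>0$, then*
$$\lambda(\alpha)=\Lambda_*\big(X^bY^{-a}\big)^p.\tag{13}$$

*Proof.* Integrating (8) over the four half-arches gives the formula for $\mu$. Hence
$$\int_IF(U_z)\,dx=\frac2X\Big\langle\overline{F(\pm y)R^a\omega}\Big\rangle.$$
By (10), $qb\chi=qb\eta+S\eta'$. Since $qb-1=q/p'$, it follows that
$$\big((S\eta)'-qbS^q\chi\big)K=\big(S\eta(1-S^q)^{1/p'}\big)'.$$
So $\langle S^q\chi\rangle=Y/(qb)$, and then $\langle(1-S^q)\chi\rangle=W/(p'b)$.

Now use $y^q=S^qR$, $\pm zy^s=R-1$ and $|U_z'|^p=\mu R(1-S^q)$. These give $A$, $zB$ and $P=2\mu W/(p'bX)$, which proves (12). Finally, (4) gives $\lambda(\alpha)=\frac q{p'}\mu A^{1-p/q}$. This is (13), because $\Lambda_*=\frac q{p'}\pi_{p,q}^p(2/(qb))^{1-p/q}$. ∎

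### Three pointwise inequalities

**Lemma 6.** *Let $0<\sigma<1$ and $\zeta>0$.*

* *(a) If $a+2\sigma\ge0$, then $\chi>\xi$.*
* *(b) If $\sigma\ge\frac12$, then $\overline\omega\ge1$, strictly if $\sigma>\frac12$.*
* *(c) If $\sigma>\frac12$ and $a>0$, then $\chi+\xi<2\eta^{1/b}\xi$.*

*Proof.* Put $\sigma'=1-\sigma$ and write $R_\pm=Ge^{\pm h}$. Then $h>0$ and $dh/d\zeta>0$. Adding the equations $R_\pm^{\sigma'}-R_\pm^{-\sigma}=\pm\zeta$ gives
$$G=\frac{\cosh\sigma h}{\cosh\sigma'h},\qquad \eta^{1/b}=G(\cosh bh)^{1/b}.$$

(a) By (10), $\chi-\xi$ has the sign of
$$\frac d{dh}\log\eta^{1/b}=\tanh bh+\sigma\tanh\sigma h-\sigma'\tanh\sigma'h.$$
This is positive if $\sigma\ge\frac12$. Otherwise let $c=1-2\sigma\in(0,1)$, so that $c\le b$. Since $c\tanh h<\tanh ch$,
$$\sigma'\tanh\sigma'h-\sigma\tanh\sigma h=\frac{\sinh ch+c\sinh h}{\cosh ch+\cosh h}<\tanh ch\le\tanh bh.$$

(b) By (9), $\overline\omega-1=\sigma\zeta\,d\log G/d\zeta$. This has the sign of $\sigma-\frac12$.

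(c) We have $R^\sigma/\omega=\sigma'R^\sigma+\sigma R^{-\sigma'}$. Hence
$$\frac{R_+^\sigma}{\omega_+}-\frac{R_-^\sigma}{\omega_-}=\frac{G^\sigma}{\cosh\sigma h}\big(\sigma'\sinh2\sigma h-\sigma\sinh2\sigma'h\big)>0,$$
because $\sigma>\sigma'$ and $(\sinh t)/t$ is increasing. Thus $\omega_+/\omega_-=e^{2\theta}$ with $\theta<\sigma h$. Also
$$\frac\chi\xi=G\big(\cosh h+\sinh h\tanh(ah+\theta)\big),\qquad \frac1G=\cosh h-\sinh h\tanh\sigma h.$$
The function $t\mapsto\tanh(ah+t)-\tanh t$ decreases on $[0,\infty)$, and $\sigma h>h/2$. Therefore
$$\begin{aligned}\frac1G\Big(\frac\chi\xi+1\Big)&<2\cosh h+\sinh h\,\big[\tanh(ah+\sigma h)-\tanh\sigma h\big]\\&\le2\cosh h+\sinh h\,\big[\tanh(ah+\tfrac h2)-\tanh\tfrac h2\big]=\frac{2\cosh bh\,\cosh\frac h2}{\cosh(bh-\frac h2)}.\end{aligned}$$
It remains to bound the last expression by $2(\cosh bh)^{1/b}$. After taking logarithms, this bound becomes
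$$\frac1{bh}\int_0^{bh}\tanh t\,dt\le\frac1{ah}\int_{h/2}^{bh-h/2}\tanh t\,dt.$$
Both sides are averages of a concave function over concentric intervals, and the interval on the right is shorter. So the inequality holds. ∎

## 4. Proof of Theorem 1

### Expansion at $z=0$

Lagrange inversion applied to $R=1+\zeta R^\sigma$ gives, near $\zeta=0$,
$$R(\zeta)^b=1+\sum_{k\ge1}\frac bk\binom{a+k\sigma}{k-1}\zeta^k,$$
and $\eta$ is the even part of this series. The coefficient of $\zeta^2$ is $b(a+2\sigma)/2$. If it vanishes, then $0<2\sigma=-a<1$, and the coefficient of $\zeta^4$ is $\frac b4\binom{2\sigma}3>0$.

Let $k=4$ if $q=(2s+1)p$, and $k=2$ otherwise. Then
$$W=1+wz^k+O(z^{k+2}),\qquad V=\tfrac kb\,wz^k+O(z^{k+2}),$$
where $w>0$ if $q\le(2s+1)p$ and $w<0$ otherwise. By (11) and (12),
$$\log(\mathcal R/\Lambda_*)=p(W-1)-pbV+O(z^{2k}).$$
Hence, as $z\to0^+$,
$$\mathcal R(U_z)=\Lambda_*\big(1-p(k-1)wz^k+O(z^{k+2})\big),\qquad\beta(U_z)\asymp z^{k-1}.\tag{14}$$

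### The twisted problem

The next statement is the known result quoted in the introduction. We include a short proof, which also covers $q\le1$. Up to a constant, $W$ is the auxiliary function of [2], and the second half of the proof follows the argument used there.

**Proposition 7.** *If $q\le(2s+1)p$, the twisted minimizers are the nonzero multiples of $U_0$. Otherwise $\Lambda<\Lambda_*$.*

*Proof.* Let $q\le(2s+1)p$, and suppose that a normalized twisted minimizer has $z>0$. If $\sigma<1$, Lemma 6(a) and (12) give $B>0$.

If $\sigma\ge1$, then by (8) each monotone side contributes $\mu^{-1/p}\int_0^1 S^sR_\pm^{a+\sigma}\omega_\pm K\,dS$ to $B_\pm$. The function $R^{a+\sigma}\omega$ increases with $R$, we have $R_+>R_-$, and a plateau can only increase $B_+$. Again $B>0$.

Both cases contradict $B=0$. So $z=0$.

Now let $q>(2s+1)p$. Then $\sigma<1$, $W(z)<1$ for small $z>0$, and $W(z)\to\infty$ as $z\to\infty$. At a minimum point $z>0$ of $W$ we have $V=0$. There $B(U_z)=0$ and $X=Y=W<1$, so $\mathcal R(U_z)=\Lambda_*W^p<\Lambda_*$. ∎

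### The inequality in part 1

Suppose it fails. Then for every $i\in\mathbb N$ the minimum of $\mathcal R+i\beta^\gamma$ is less than $\Lambda$. Choose a minimizer $u_i$ with $A=1$ and $B>0$. By (C) we may assume that $u_i$ changes sign and converges uniformly to a twisted minimizer.

Since $0<\lambda(0)\le\mathcal R(u_i)$ and $\mathcal R(u_i)+i\beta(u_i)^\gamma<\Lambda$, formula (3) gives
$$m_1\asymp1,\qquad m_2=\gamma\, i\,B(u_i)^{\gamma-1}.$$
By (6), $m_2\le qm_1A_+/(sB_+)$, which is bounded. For $\gamma=1$ this is a contradiction.

Let $\gamma>1$, so that $\gamma=k/(k-1)$. By Proposition 7 the limit is odd, so $M_+$ and $M_-$ tend to the same $M>0$. Lemma 3 gives $m_0\pm m_2M_\pm^s=m_1M_\pm^q$. Hence $m_2\to0$ and $m_0/m_1\to M^q$.

By (7), the parameter $z_i>0$ of $u_i$ satisfies $z_i\asymp m_2\to0$. For large $i$, the function $u_i$ is therefore a multiple of $U_{z_i}$ up to reflection. By (14),
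$$z_i\asymp m_2=\gamma\,i\,\beta(U_{z_i})^{1/(k-1)}\asymp i\,z_i,$$
which is a contradiction.

### Optimality of $\gamma$

We claim that for small $t>0$ there are functions $v_t$ with
$$\beta(v_t)\le Ct,\qquad\mathcal R(v_t)\le\Lambda-ct^\gamma,\qquad c>0.\tag{15}$$

If $\gamma>1$, take $v_t=U_z$ with $t=z^{k-1}$, and use (14) and $\Lambda=\Lambda_*$.

If $\gamma=1$, take a twisted minimizer $u$ with $m_2\ge0$. Then $m_2>0$, since $z=0$ would give $\Lambda=\Lambda_*$. For $v_t=(1+t)u^+-u^-$ we have $B(v_t)=O(t)$ and
$$\frac d{dt}\mathcal R(v_t)\Big|_{t=0}=-sm_2B_+A^{-p/q}<0.$$
This proves (15) and completes part 1.

### Parts 2 and 3

If $p/s\le\gamma$, then
$$\Lambda-\mathcal R\le\min\{\Lambda,C\beta^\gamma\}\le\max\{\Lambda,C\}\,\beta^{p/s},$$
so saturation occurs.

If $p/s>\gamma$, then part 1 and (15) give, for $\alpha>0$ and some $t_0>0$,
$$0<\sup_{0<t<t_0}\big(ct^\gamma-\alpha(Ct)^{p/s}\big)\le\Lambda-\lambda(\alpha)\le\sup_{t\ge0}\big(Ct^\gamma-\alpha t^{p/s}\big).$$
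Both suprema have order $\alpha^{-\gamma s/(p-\gamma s)}$ as $\alpha\to\infty$. Since $\lambda(\alpha)<\Lambda$, every minimizer has $B\ne0$. By (C), it changes sign when $\alpha$ is large. ∎

## 5. Proof of Theorem 2

**Proposition 8.** *Assume (H). If a minimizer $u$ of $\mathcal Q_\alpha$ changes sign and has $B\ne0$, then $p=q=2s$ and $\lambda(\alpha)=\Lambda$.*

*Proof.* By (2), $\alpha>0$. We may assume that $B>0$ and that $u$ is normalized. Then $z>0$. Write $\lambda=\lambda(\alpha)$, so that $0<\lambda\le\Lambda\le\Lambda_*$. The following four cases cover (H).

**Case 1: $q>p$ and $s\ge p$.** Testing with $u^+-t^{1/p}u^-$ shows that
$$P_++tP_-+\alpha\big(B_+-t^{s/p}B_-\big)^{p/s}-\lambda\big(A_++t^{q/p}A_-\big)^{p/q}$$
has a local minimum at $t=1$. The term with $\alpha$ is concave in $t$, because $s\ge p$. The function $(A_++t^{q/p}A_-)^{p/q}$ is strictly convex, because $q>p$. So the whole expression is strictly concave near $t=1$, a contradiction.

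**Case 2: $q\ge p$ and $q/2\le s<p$.** Here $\frac12\le\sigma<1$ and $-1<a\le0$, and $u=U_z$ up to reflection. By Lemma 6(a) and (11), $Y>\langle\chi\rangle$. Since $b+(-a)=1$, Hölder's inequality and Lemma 6(b) give
$$X^bY^{-a}\ge\big\langle\overline{R^a\omega}\big\rangle^b\big\langle\overline{R^b\omega}\big\rangle^{-a}\ge\langle\overline\omega\rangle\ge1.$$
The first inequality is strict if $a<0$, and the last is strict if $\sigma>\frac12$. By (13) and $\lambda\le\Lambda\le\Lambda_*$, we must have $p=q=2s$ and $\lambda=\Lambda$.

**Case 3: $p/2\le s<q<p$.** Here $\frac12<\sigma<1$ and $a>0$, and again $u=U_z$ up to reflection. Let $\Phi(t)=t^{a/b}$, a concave function. By (10), $sa=\sigma-s/p$, and Lemma 6(a),(c),
$$\big(S\Phi(\eta)\big)'=\eta^{-1/b}\Big(\chi-\frac sp(\chi-\xi)\Big)\le\frac{\chi+\xi}{2\eta^{1/b}}<\xi.\tag{16}$$

Let $T$ be the affine function tangent to $\Phi$ at the point $\eta|_{S=1}$. Put $\psi=\Phi(\eta)-T(\eta)$. Then $\psi\le0$, and $\psi=O((1-S)^2)$ as $S\to1$. Since $K$ is increasing,
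$$\int_0^1(S\psi)'K\,dS=-\int_0^1S\psi K'\,dS\ge0.$$
Together with (16), this gives
$$X>\big\langle(S\Phi(\eta))'\big\rangle\ge\big\langle(S\,T(\eta))'\big\rangle=T(Y)\ge Y^{a/b}.$$
By (13), $\lambda>\Lambda_*$, a contradiction.

**Case 4: $q\le p$ and $s\ge\max\{q,p/2\}$.** Put
$$n=\frac pq-1,\qquad j=\frac ps-1,\qquad\nu=\frac{p+j}{p+n}.$$
Then $n\ge0$, $j\le\min\{n,1\}$ and $0<\nu\le1$. Define also
$$\ell=\tfrac12|\{u>0\}|,\qquad g=\frac{\ell A}{A_+},\qquad r=\frac{\ell B}{B_+},\qquad\delta=\frac{\sigma zB_+}{A_+}.$$
Clearly $0<r<\ell<1$. By (4) and (6),
$$\alpha B^jB_+=\delta\lambda A^nA_+,\qquad P_+=(1-\delta)\lambda A^nA_+,$$
so $0<\delta<1$.

*Step 1: two competitors.* Let $v$ be $u^+$ stretched horizontally to fill $I$. Then $P(v)=\ell^{p-1}P_+$, $A(v)=A_+/\ell$ and $B(v)=B_+/\ell$. The inequality $\mathcal Q_\alpha(v)\ge\lambda$ reads
$$(1-\delta)\ell^pg^n+\delta r^{-j}g^n\ge1.\tag{17}$$
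The odd function made of two compressed copies of $v$ has $\mathcal Q_\alpha=2^p\mathcal R(v)$. Hence
$$(1-\delta)(2\ell)^pg^n\ge1.\tag{18}$$

*Step 2: two relations.* We claim that, with $t=\delta(1-r)$,
$$g=1-\nu t,\qquad 2\ell\le r+g.\tag{19}$$

Integrating (7) over $\{\pm u>0\}$ and using (6) gives
$$|\{\pm u>0\}|=qb\,(A_\pm\mp\nu\sigma zB_\pm).$$
Thus $\ell(A-\nu\sigma zB)=A_+-\nu\sigma zB_+$. Dividing by $A_+$ gives the first relation.

The second relation is equivalent to $B_+/A_+\ge B_-/A_-$. Let $E_\pm$ denote the average over $S\in(0,1)$ with weight $S^qR_\pm^b\omega_\pm K$. The ratio of the plus weight to the minus weight increases with $S$, since $R_+$ increases, $R_-$ decreases, and $R^b\omega$ is an increasing function of $R$. By (8), $s\ge q$, $y_-\le S\le y_+$ and Chebyshev's integral inequality,
$$\frac{B_+}{A_+}\ge E_+[y_+^{s-q}]\ge E_+[S^{s-q}]\ge E_-[S^{s-q}]\ge E_-[y_-^{s-q}]=\frac{B_-}{A_-}.$$
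The first inequality allows for a plateau, where $y^{s-q}$ takes its largest value. This proves (19).

*Step 3: the contradiction.* If $j\le0$, the left side of (17) is at most $(1-\delta)\ell^p+\delta<1$. So assume $0<j\le1$.

Put $\tau=r-t$ and $d=(1-\nu)t\ge0$. Since $n\nu=j+p(1-\nu)$, we have $g^n\le e^{-n\nu t}\le e^{-pd}$. By (19),
$$(2\ell)^pg^n\le\big((1+\tau+d)e^{-d}\big)^p\le\big(1+\max\{\tau,0\}\big)^p.$$
The left side exceeds $1$ by (18). Hence $0<\tau<1$ and
$$(2\ell)^pg^n\le(1+\tau)^p.\tag{20}$$
By (18), (20) and Bernoulli's inequality,
$$\delta\le1-(1+\tau)^{-p}\le\frac{p\tau}{1+\tau}.\tag{21}$$

Next, $t<\min\{r,1-r\}\le\frac12$. For $0\le\rho\le\frac12$,
$$\frac{n\nu}{1-\nu\rho}\ge\frac{j(2-\nu)}{1-\nu\rho}\ge\frac j{1-\rho},$$
where the first inequality uses $p\ge j$ and the second is equivalent to $(1-\nu)(1-2\rho)\ge0$. Integrating over $\rho\in[0,t]$ gives $g^n\le(1-t)^j$. Since $1-t>r$ and $j\le1$, it follows that $r^{-j}g^n\le(1-t)/r$.

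Insert this bound and (20) into (17):
$$(1-\delta)\Big(\frac{1+\tau}2\Big)^p\ge1-\frac{\delta(1-t)}r=(1-\delta)\frac\tau r.$$
Using $t<\delta(1-\tau)$ and Bernoulli's inequality again, we obtain
$$1+\frac{\delta(1-\tau)}\tau>\frac r\tau\ge\Big(\frac2{1+\tau}\Big)^p\ge1+p\,\frac{1-\tau}{1+\tau}.$$
Thus $\delta>p\tau/(1+\tau)$, which contradicts (21). ∎

**Proof of Theorem 2.** Condition (H) implies $s\ge p/\gamma$. Indeed, either $s\ge p$, or else $s\ge p/2$ and $q\le2s$, in which case $\gamma=2$. So saturation occurs by Theorem 1. By (2) and the continuity and monotonicity of $\lambda$,
$$\alpha_c=\min\{\alpha:\lambda(\alpha)=\Lambda\}$$
exists and is positive, and $\lambda(\alpha)=\Lambda$ for all $\alpha\ge\alpha_c$.

If $\alpha<\alpha_c$, then $\lambda(\alpha)<\Lambda$, so every minimizer has $B\neq0$. By Proposition 8 it does not change sign.

If $\alpha>\alpha_c$ and $B(u)\ne0$, then $\mathcal Q_\alpha(u)>\mathcal Q_{\alpha_c}(u)\ge\Lambda$. So the minimizers are exactly the twisted minimizers, which Proposition 7 identifies when $q\le(2s+1)p$.

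Finally, take nonnegative minimizers with $A=1$ for a sequence $0<\alpha_i\uparrow\alpha_c$. They satisfy $P\le\Lambda$, so a subsequence converges weakly and uniformly to a nonnegative minimizer at $\alpha_c$. Proposition 8 and Lemma 4 give the remaining assertions. ∎

Part 3 also yields the formula
$$\alpha_c=\max_{v\ge0,\ v\not\equiv0}\frac{\Lambda\|v\|_q^p-\|v'\|_p^p}{\|v\|_s^p}.$$

## 6. The remaining region

Theorem 1 decides saturation for all exponents. In the region
$$p<q\le(2s+1)p,\qquad p/\gamma\le s<\min\{p,q/2\},$$
saturation occurs, but we do not determine when all minimizers below the critical value have constant sign. They do not always, so (H) cannot be replaced by the saturation condition.

**Proposition 9.** *Let $p/2\le s<3p/4$, and let $q<q_0=(2s+1)p$ be sufficiently close to $q_0$. Then saturation occurs, but for some $\alpha$ with $\lambda(\alpha)<\Lambda$ every minimizer changes sign.*

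*Proof.* Saturation follows from Theorem 1, since $\gamma=2$. For $q\le q_0$ we have $\Lambda=\Lambda_*$, which is continuous in $q$. By (1) with $r=s$, there is $\alpha_0$ such that $\mathcal Q_{\alpha_0}(v)\ge\Lambda_*$ for all $v$ of constant sign and all $q\in[p,q_0]$.

At $q=q_0$ there is no saturation, because $s<3p/4$. So some $u$ has $\mathcal Q_{\alpha_0}(u)<\Lambda_*$ at $q=q_0$. For this fixed $u$, the inequality persists for $q$ near $q_0$. Then $\lambda(\alpha_0)<\Lambda$, and no minimizer has constant sign. ∎
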